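\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\textit{(\roman*)},ref=(\roman*)}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{thm}{- Theorem}[section]
\newtheorem{prop}[thm]{- Proposition}
\newtheorem{lemma}[thm]{- Lemma}
\theoremstyle{definition}
\newtheorem{oss}[thm]{- Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{On the $\Gamma$-limit of nonlocal perimeters:\\ a short proof by duality}
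\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berendsen and Pagliari proved that the nonlocal perimeters generated by
dilations of a radial kernel with finite first moment $\Gamma$-converge,
after normalisation, to a multiple of De Giorgi's perimeter.

We derive both halves of their theorem from one elementary identity:
the $L^1$ norm of a difference quotient is a directional variation
in which the test functions have been averaged along a segment.
The argument needs no blow-up, compactness, smooth approximation
or previously known nonlocal-to-local limit.
The recovery family is explicit and leaves the set unchanged in the reference domain.
The kernel need not be monotone.
\end{abstract}

\tableofcontents

\section{Introduction}

One way to detect the boundary of a set is to move the set a little
and to measure how much of it has changed.
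Nonlocal perimeters, whose best known instance is the fractional one of
Caffarelli, Roquejoffre and Savin \cite{CRS},
average this change over all displacements.
When only short displacements carry weight, one expects to find the classical perimeter again.

To be precise, let $K\colon\Rd\to[0,+\infty)$ be measurable and even,
and put $K_\eps(h)\coloneqq\eps^{-d}K(h/\eps)$.
For an open set $\Omega$ and a measurable set $E$, define
\begin{align*}
J^1_\eps(E,\Omega)&\coloneqq\int_\Omega\int_\Omega K_\eps(y-x)\abs{\chi_E(y)-\chi_E(x)}\de y\de x,\\
J^2_\eps(E,\Omega)&\coloneqq\int_\Omega\int_{\Omega^\co} K_\eps(y-x)\abs{\chi_E(y)-\chi_E(x)}\de y\de x.
\end{align*}
The nonlocal perimeter of $E$ in $\Omega$ is $J_\eps\coloneqq\frac12J^1_\eps+J^2_\eps$.
For radial, strictly decreasing kernels with finite first moment
and for bounded Lipschitz domains, Berendsen and Pagliari \cite{BP} showed that
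$\frac1\eps J_\eps(\,\cdot\,,\Omega)$ $\Gamma$-converges in $L^1_{\mathrm{loc}}(\Rd)$
to $c_K\Per(\,\cdot\,,\Omega)$, where
\[
c_K\coloneqq\frac12\int_{\Rd}K(h)\abs{h_d}\de h.
\]

This theorem has many relatives.
The pointwise limit of the interior term $J^1_\eps$ was found by D\'avila \cite{Dav}
and its $\Gamma$-limit by Ponce \cite{Pon},
while fractional perimeters were treated by Ambrosio, De Philippis and Martinazzi \cite{ADM}.
Pagliari \cite{Pag} later used calibrations to remove monotonicity and radial symmetry.
Among the recent developments, we mention sharp conditions on the kernels \cite{GS},
arbitrary open sets \cite{LW} and partitions \cite{AFL}.

The purpose of this note is to simplify the proof of the theorem of \cite{BP},
with the exterior term $J^2_\eps$ included.
In Section \ref{sec:over} we write the nonlocal and the classical perimeter
as integrals against the same measure $K(h)\de h$.
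The two integrands are suprema over test functions,
and in the nonlocal one each test function is averaged along a segment of length $\eps\abs h$.
In Section \ref{sec:Gamma} we state the theorem, compare our argument with the earlier ones
and prove the two inequalities.
The upper one holds because an averaged test function is still a test function,
on a slightly larger set.
The lower one holds because the averages converge as $\eps\to0$.

We end the introduction with notation and background.
We work in $\Rd$, $d\geq1$, with canonical basis $e_1,\dots,e_d$.
The class of Lebesgue measurable sets is $\M$,
the measure of $E\in\M$ is $\abs E$ and its complement is $E^\co$.
Convergence of sets means convergence of their characteristic functions.
For an open set $A$ we put
\[
\T(A)\coloneqq\{\phi\in C^1_c(A):\abs\phi\leq1\},
\]
and we extend these functions by zero to $\Rd$.
The total variation of a finite signed Borel measure $\lambda$ on $A$
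equals $\sup_{\phi\in\T(A)}\int\phi\de\lambda$;
in particular, this formula computes $L^1(A)$ norms.
The perimeter of $E$ in $A$ is
\[
\Per(E,A)\coloneqq\sup\left\{\int_E\operatorname{div}\zeta\de x:
\zeta\in C^1_c(A;\Rd),\ \abs\zeta\leq1\right\}.
\]
Apart from basic measure theory, we use only the following textbook facts.
\begin{description}
\item[Polar decomposition]
If $\Per(E,A)$ is finite, then $\D\chi_E$ is a finite vector measure on $A$,
$\abs{\D\chi_E}(A')=\Per(E,A')$ for each open $A'\subset A$,
and $\D\chi_E=\hat n\abs{\D\chi_E}$ with $\abs{\hat n}=1$
\cite[Proposition 3.6 and Corollary 1.29]{AFP}.

\item[Extension]
If $\Omega$ is a bounded open set with Lipschitz boundary,
each function in $\BV(\Omega)$ is the restriction of some $v\in\BV(\Rd)$
with $\abs{\D v}(\partial\Omega)=0$
\cite[Definition 3.20 and Proposition 3.21]{AFP}.

\item[Coarea formula]
If $v\in\BV(\Rd)$, then $\{v>t\}$ has finite perimeter in $\Rd$ for a.e.\ $t$, and
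$\abs{\D v}(B)=\int_\R\abs{\D\chi_{\{v>t\}}}(B)\de t$ for each Borel set $B$
\cite[Theorem 3.40]{AFP}.
\end{description}

\section{Perimeters as averages over displacements}\label{sec:over}

From here on we assume that
\begin{description}
\item[C1] $\Omega\subset\Rd$ is open and bounded, and its boundary is Lipschitz;
\item[C2] $K\colon\Rd\to[0,+\infty)$ is measurable and $\int_{\Rd}K(h)\abs h\de h<+\infty$;
\item[C3] $K$ is radial.
\end{description}
These conditions follow from the standing hypotheses of \cite[Section 3]{BP},
where \textbf{C2} is written in polar coordinates.
If $K=0$ a.e., all the functionals vanish (with the convention $0\cdot\infty=0$),
so we suppose $c_K>0$.

\subsection{The nonlocal perimeter and difference quotients}

For $E\in\M$, a bounded open set $A$, $\eps>0$ and $h\in\Rd$, let
\[
Q_{\eps,h}(E,A)\coloneqq\frac1\eps\int_A\abs{\chi_E(x+\eps h)-\chi_E(x)}\de x.
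\]
The functional $J^1_\eps$ counts the pairs $(x,y)$ with both points in $\Omega$.
Since $K$ is even, $2J_\eps$ counts those with at least one point in $\Omega$.
The substitution $y=x+\eps h$ and Tonelli's Theorem therefore give
\begin{align}
\frac1{2\eps}J^1_\eps(E,\Omega)
&=\frac12\int_{\Rd}K(h)\,Q_{\eps,h}\big(E,\Omega\cap(\Omega-\eps h)\big)\de h,\label{eq:cap}\\
\frac1{\eps}J_\eps(E,\Omega)
&=\frac12\int_{\Rd}K(h)\,Q_{\eps,h}\big(E,\Omega\cup(\Omega-\eps h)\big)\de h.\label{eq:cup}
\end{align}
Here is the identity on which the proof rests.

\begin{lemma}\label{stm:Q}
For $\phi\in C^1_c(\Rd)$ set $\phi_{\eps h}(x)\coloneqq\int_0^1\phi(x-t\eps h)\de t$. Then
\[
Q_{\eps,h}(E,A)=\sup_{\phi\in\T(A)}\int_E h\cdot\nabla\phi_{\eps h}\de x.
\]
\end{lemma}

\begin{proof}
By the fundamental theorem of calculus,
$\eps h\cdot\nabla\phi_{\eps h}(x)=\phi(x)-\phi(x-\eps h)$.
Integrating over $E$ and translating the variable in the second term, we find
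\[
\int_E h\cdot\nabla\phi_{\eps h}\de x
=\frac1\eps\int_{\Rd}\big(\chi_E(x)-\chi_E(x+\eps h)\big)\phi(x)\de x.
\]
Now take the supremum over $\phi\in\T(A)$.
\end{proof}

\subsection{The classical perimeter and directional variations}

If we omit the averaging in Lemma \ref{stm:Q}, we obtain the variation of $E$ along $h$:
\[
V_h(E,A)\coloneqq\sup_{\phi\in\T(A)}\int_E h\cdot\nabla\phi\de x\in[0,+\infty].
\]
As a supremum of linear functions, $h\mapsto V_h(E,A)$ is lower semicontinuous and sublinear.
It is also even, because $\T(A)=-\T(A)$.

The next lemma is a form of Cauchy's classical projection formula (compare \cite{Gal}).
It covers sets of infinite perimeter,
and this is why no compactness theorem will be needed.

\begin{lemma}\label{stm:V}
For every $E\in\M$ and every bounded open set $A$,
\[
\frac12\int_{\Rd}K(h)\,V_h(E,A)\de h=c_K\Per(E,A).
\]
\end{lemma}

\begin{proof}
If $\Per(E,A)$ is finite, then
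\[
V_h(E,A)=\abs{h\cdot\D\chi_E}(A)=\int_A\abs{h\cdot\hat n}\de\!\abs{\D\chi_E}.
\]
By \textbf{C3}, $\frac12\int K(h)\abs{h\cdot e}\de h=c_K$ for every unit vector $e$,
so Tonelli's Theorem gives the claim.

Suppose that $\Per(E,A)$ is infinite.
Splitting a test field into its components shows that $\Per(E,A)\leq\sum_{i=1}^dV_{e_i}(E,A)$.
Hence the linear subspace $\{h:V_h(E,A)<+\infty\}$ is proper, and thus negligible.
As $K$ is positive on a set of positive measure, both sides are infinite.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence of the rescaled perimeters}\label{sec:Gamma}

We can now prove the main theorem of \cite{BP}.

\begin{thm}\label{stm:main}
Assume \textbf{C1}, \textbf{C2} and \textbf{C3}, and let $E\in\M$.
\begin{enumerate}
\item\label{stm:sup}
There are sets $E_\eps\in\M$ such that $E_\eps\cap\Omega=E\cap\Omega$,
$\abs{E_\eps\triangle E}\to0$ and
\[
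\limsup_{\eps\to0}\frac1\eps J_\eps(E_\eps,\Omega)\leq c_K\Per(E,\Omega).
\]
\item\label{stm:inf}
Whenever $E_\eps\to E$ in $L^1_{\mathrm{loc}}(\Rd)$,
\[
c_K\Per(E,\Omega)\leq\liminf_{\eps\to0}\frac1{2\eps}J^1_\eps(E_\eps,\Omega).
\]
\end{enumerate}
\end{thm}

Since $\frac12J^1_\eps\leq J_\eps$, these statements give the two inequalities that define
the $\Gamma$-convergence of $\frac1\eps J_\eps(\,\cdot\,,\Omega)$ to $c_K\Per(\,\cdot\,,\Omega)$
in $L^1_{\mathrm{loc}}(\Rd)$.
We have written \ref{stm:inf} with the sharp factor $\frac1{2\eps}$, as in the proof in \cite{BP};
it implies the version with $\frac1\eps$ displayed in the statement there.

The original proof of \ref{stm:inf} goes through a compactness criterion,
a blow-up at the reduced boundary, a gluing lemma and the minimality of halfspaces.
The proof in \cite{Pag} simplifies the last ingredient and keeps the scheme.
A shorter known route is to mollify the converging family,
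compute the limit for smooth functions on a smaller domain,
and then remove the mollification and exhaust $\Omega$;
see \cite{Pon} and \cite[Section 4]{LW}.
That route applies to kernels which are not dilations of one another.
For dilations the measure in \eqref{eq:cap} does not depend on $\eps$,
so we can freeze $h$ and skip all these steps.

For \ref{stm:sup}, results about $J^1_\eps$ alone are not enough,
because $\frac1\eps J^2_\eps(E,\Omega)$ need not tend to zero.
In \cite{BP}, D\'avila's theorem is applied in $\Omega$, in its complement and in $\Rd$,
and one concludes by the density of smooth sets transversal to $\partial\Omega$
(see \cite{CCLPS} for recent work on such approximations).
We replace these steps by one inequality, valid for every set and every $\eps$,
and one extension of $E\cap\Omega$.

The individual devices we use have precedents.
For a fixed set, the link between difference quotients, directional variations and perimeter
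is developed by Galerne \cite{Gal}.
Li and Wang \cite[Section 3]{LW} use it for a fixed $\BV$ function on an open set,
with the same transfer of the increment to a test function.
Along varying families, this transfer appears in Laux and Otto \cite[Lemma 3]{LO},
for the Gaussian kernel on the torus,
and in Fern\'andez Bonder and Salort \cite[Section 3.2]{FBS},
for fractional energies with exponent $p>1$.
These two are the closest to our proof of \ref{stm:inf};
both treat point and displacement jointly
and establish the regularity of the limit in a separate step.
Applying Fatou's Lemma in the displacement variable is customary in slicing arguments,
such as Gobbino's \cite{Gob}.
Extending a set by means of the coarea formula is also known; see \cite{GBR}.
What we contribute is the reduction of the whole theorem
to Lemmas \ref{stm:Q} and \ref{stm:V}, together with the explicit recovery family.

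\subsection{Enlarging the domain: the upper limit inequality}

For $r,R>0$ we put
\[
\Omega_r\coloneqq\{x\in\Rd:\dist(x,\Omega)<r\}
\quad\text{and}\quad
m(R)\coloneqq\int_{\{\abs h\geq R\}}K(h)\abs h\de h.
\]
The function $m$ is nonincreasing and, by \textbf{C2}, it vanishes at infinity.

\begin{prop}\label{stm:bound}
For all $G\in\M$ and $\eps,r>0$,
\[
\frac1\eps J_\eps(G,\Omega)\leq c_K\Per(G,\Omega_r)+\frac{\abs\Omega}{r}\,m\Big(\frac r\eps\Big).
\]
\end{prop}

\begin{proof}
Fix $h$ and let $A\coloneqq\Omega\cup(\Omega-\eps h)$.

Suppose that $\eps\abs h<r$ and take $\phi\in\T(A)$.
The function $\phi_{\eps h}$ is $C^1$, satisfies $\abs{\phi_{\eps h}}\leq1$
and vanishes outside the compact set formed by the segments $[x,x+\eps h]$ with $x\in\supp\phi$.
Each of these segments has an endpoint in $\Omega$ and is shorter than $r$,
so it lies in $\Omega_r$.
Thus $\phi_{\eps h}\in\T(\Omega_r)$, and Lemma \ref{stm:Q} gives
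$Q_{\eps,h}(G,A)\leq V_h(G,\Omega_r)$.

If instead $\eps\abs h\geq r$, then
$Q_{\eps,h}(G,A)\leq\abs A/\eps\leq2\abs\Omega\abs h/r$.

We insert these two bounds in \eqref{eq:cup} and apply Lemma \ref{stm:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stm:main}\,\ref{stm:sup}]
If $\Per(E,\Omega)$ is infinite, take $E_\eps=E$.
Otherwise, extend $\chi_E|_\Omega$ to some $v\in\BV(\Rd)$ with $\abs{\D v}(\partial\Omega)=0$.
By the coarea formula with $B=\partial\Omega$, there is $t\in(0,1)$ such that
$F\coloneqq\{v>t\}$ has finite perimeter in $\Rd$ and $\abs{\D\chi_F}(\partial\Omega)=0$.
Note that $F\cap\Omega=E\cap\Omega$. Define
\[
r_\eps\coloneqq\sqrt\eps+\sqrt{m(1/\sqrt\eps)}
\quad\text{and}\quad
E_\eps\coloneqq(F\cap\Omega_{r_\eps})\cup(E\setminus\Omega_{r_\eps}).
\]
Then $r_\eps\to0$ and $m(r_\eps/\eps)\leq m(1/\sqrt\eps)\leq r_\eps^2$.

The set $E_\eps$ agrees with $E$ in $\Omega$ and outside $\Omega_{r_\eps}$.
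Since $\Omega_r$ decreases to $\overline\Omega$ as $r\to0$, we have
$\abs{E_\eps\triangle E}\leq\abs{\Omega_{r_\eps}\setminus\Omega}\to\abs{\partial\Omega}=0$.
Moreover, $E_\eps$ agrees with $F$ in the open set $\Omega_{r_\eps}$,
so Proposition \ref{stm:bound} yields
\[
\frac1\eps J_\eps(E_\eps,\Omega)\leq c_K\abs{\D\chi_F}(\Omega_{r_\eps})+\abs\Omega r_\eps.
\]
The right-hand side tends to
$c_K\abs{\D\chi_F}(\overline\Omega)=c_K\abs{\D\chi_F}(\Omega)=c_K\Per(E,\Omega)$.
\end{proof}

\subsection{Freezing the displacement: the lower limit inequality}

\begin{proof}[Proof of Theorem \ref{stm:main}\,\ref{stm:inf}]
Fix $h\in\Rd$ and $\phi\in\T(\Omega)$.
As soon as $\eps\abs h<\dist(\supp\phi,\Omega^\co)$,
the function $\phi$ belongs to $\T(\Omega\cap(\Omega-\eps h))$, and Lemma \ref{stm:Q} gives
\[
Q_{\eps,h}\big(E_\eps,\Omega\cap(\Omega-\eps h)\big)\geq\int_{E_\eps}h\cdot\nabla\phi_{\eps h}\de x.
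\]
As $\eps\to0$, the gradients $\nabla\phi_{\eps h}$ converge uniformly to $\nabla\phi$
and their supports stay in a fixed compact set.
The right-hand side therefore tends to $\int_Eh\cdot\nabla\phi\de x$.
Taking the supremum over $\phi$, we obtain, for every $h$,
\[
\liminf_{\eps\to0}Q_{\eps,h}\big(E_\eps,\Omega\cap(\Omega-\eps h)\big)\geq V_h(E,\Omega).
\]
By \eqref{eq:cap}, Fatou's Lemma and Lemma \ref{stm:V},
\[
\liminf_{\eps\to0}\frac1{2\eps}J^1_\eps(E_\eps,\Omega)
\geq\frac12\int_{\Rd}K(h)\,V_h(E,\Omega)\de h=c_K\Per(E,\Omega).\qedhere
\]
\end{proof}

\begin{oss}[Pointwise limit]
The recovery family agrees with $E$ in $\Omega$,
so $\frac12J^1_\eps(E,\Omega)\leq J_\eps(E_\eps,\Omega)$.
Combining \ref{stm:sup} with \ref{stm:inf} for the constant family, we get
\[
\lim_{\eps\to0}\frac1{2\eps}J^1_\eps(E,\Omega)=c_K\Per(E,\Omega)\quad\text{for every }E\in\M.
\]
The case of D\'avila's theorem that is an input in \cite{BP} is thus a by-product here.
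\end{oss}

\begin{oss}[Outlook]
The closing remark of \cite{BP} raises the cases of anisotropic kernels,
later treated in \cite{Pag}, and of kernels that are measures.
Our argument covers both.
Let $\mu$ be a positive Radon measure on $\Rd\setminus\{0\}$ with finite first moment,
not concentrated on a proper linear subspace.
Define the energies by \eqref{eq:cap} and \eqref{eq:cup},
with $\mu$ in place of $K(h)\de h$.
The proof of Lemma \ref{stm:V} shows that $\frac12\int V_h(E,A)\de\mu(h)$ equals
\[
\int_A\sigma(\hat n)\de\!\abs{\D\chi_E},
\quad\text{where }\sigma(p)\coloneqq\frac12\int\abs{h\cdot p}\de\mu(h),
\]
if $\Per(E,A)$ is finite, and that it equals $+\infty$ otherwise.
With this functional in place of $c_K\Per(E,A)$, the proofs of this section are unchanged,
because the finite measure $\sigma(\hat n)\abs{\D\chi_F}$ does not charge $\partial\Omega$.
Kernels that change sign remain outside the method,
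since both inequalities come from integrating a bound that holds for each $h$.
\end{oss}

\addcontentsline{toc}{section}{\refname}
\end{document}
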